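\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,url}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\G}{\mathcal G}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{The Odd Greedy Algorithm Usually Terminates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_1(a,b)$ be the number of terms in the greedy Egyptian fraction expansion of a reduced fraction $a/b$. For odd $b$, let $N_2(a,b)$ be the number of terms when only odd denominators are allowed. An old question of Stein asks whether $N_2(a,b)$ is always finite.

We prove the following, as $a\to\infty$:\\
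1) $N_2(a,b)$ is finite for a proportion $1-o(1)$ of the denominators $b$;\\
2) each of $N_1(a,b)$ and $N_2(a,b)$ equals $(1+o(1))\log a/\log\log a$ for a proportion $1-o(1)$ of the denominators $b$;\\
3) both statements hold uniformly for $b$ in any interval of length at least $\exp((\log a)^2)$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Breusch \cite{Breusch} and Stewart \cite{Stewart}, a positive fraction with odd denominator is a sum of reciprocals of distinct odd numbers. Such representations are plentiful. Chen, Elsholtz and Jiang \cite{CEJ} showed that the number of $k$-term representations of $1$, for odd $k$, grows faster than exponentially, and Elsholtz \cite{Elsholtz} raised their bound to $\exp(\exp(ck/\log k))$. Without the parity restriction, it has recently been shown that this number is doubly exponential in $k$, and that $O(\log\log b)$ terms suffice for any $a/b\in(0,1)$ (see \cite{OpenAI}, \cite{BvD}).

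These constructions exploit a wide choice of denominators. The most natural construction leaves no choice: one repeatedly subtracts the largest admissible unit fraction. If all denominators are admissible, this is the algorithm of Fibonacci and Sylvester. The numerators of the remainders decrease, so it stops within $a$ steps, and this can be attained (Mays \cite{Mays}). If only odd denominators are admissible, the numerators may increase. Stein asked whether this \emph{odd greedy algorithm} always stops when $b$ is odd. The question is recorded in \cite{EG}, \cite[D11]{Guy} and \cite[Problem 15]{KW}, and it is Problem 282 of \cite{Bloom}.

The known results concern special fractions. Wagon \cite{Wagon} found that $3/179$ needs $19$ terms, the last denominator having $439492$ digits. Pihko \cite{Pihko} constructed fractions whose numerators increase by $1$ for arbitrarily many steps. Louwsma and Martino \cite{LM} determined the expansions of length $2$, and those in which all denominators but the last are prescribed. Eppstein \cite{Eppstein} gave a heuristic argument for termination, and Koizumi \cite{Koizumi} modelled the numerators of a related algorithm by a multiplicative random walk. We know of no earlier proof of termination for even a positive proportion of $b$, independent of $a$.

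We show that the proportion tends to $1$ as $a\to\infty$, and we find the typical length of both expansions. The random walk model would suggest a length of order $\log a$. The true length is smaller, because the denominators of the remainders absorb nearly all small primes, and these primes then cancel from later numerators. Stein's question for every individual fraction remains open.

As in the work of Terras \cite{Terras} and Tao \cite{Tao} on the Collatz problem, we treat congruence conditions on the starting value as a source of randomness. Here the $j$th remainder has a denominator which is a polynomial of degree $2^j$ in $b$, and the next step depends on its residue modulo the current numerator. Weil's bound controls this residue at first, but it becomes trivial long before the numerator is small. We show that the randomness of the earlier steps restores an estimate of Weil type. This carries the numerator down to a power of $\log a$. A theorem on compositions of quadratic polynomials handles the remaining steps.

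\section{Statement of results}

Let $\kappa=1$ for the ordinary algorithm and $\kappa=2$ for the odd one. Let $a,b$ be positive integers with $(b,\kappa a)=1$. Starting from $a_0=a$, $b_0=b$, define
\begin{equation}\label{rec1}
c_j\equiv a_j-b_j \pmod{\kappa a_j},\quad 0\le c_j<\kappa a_j,
\qquad x_j=\frac{b_j+c_j}{a_j}.
\end{equation}
Then $x_j$ is the least integer coprime to $\kappa$ with $1/x_j\le a_j/b_j$, and $a_j/b_j-1/x_j=c_j/(b_jx_j)$. If $c_j=0$, the algorithm stops and $N_\kappa(a,b)=j+1$. Otherwise we take a positive common divisor $g_j$ of $c_j$ and $b_jx_j$ and put
\begin{equation}\label{rec2}
a_{j+1}=c_j/g_j,\qquad b_{j+1}=b_jx_j/g_j .
\end{equation}
If the algorithm never stops, $N_\kappa(a,b)=\infty$. The numbers $x_j$ and $c_j/a_j$ do not depend on the choice of the $g_j$. For $b\ge 2a$ the $x_j$ are strictly increasing, so it does not matter whether repeated terms are permitted.

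\begin{theorem}\label{main}
Let $\kappa\in\{1,2\}$ and $\varepsilon>0$, and let $a$ be sufficiently large in terms of $\varepsilon$. Let $I$ be an interval of at least $\exp((\log a)^2)$ positive integers. Then all but a proportion $\varepsilon$ of the $b\in I$ with $(b,\kappa a)=1$ satisfy
\begin{equation}\label{length}
(1-\varepsilon)\frac{\log a}{\log\log a}\le N_\kappa(a,b)\le
(1+\varepsilon)\frac{\log a}{\log\log a}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $A\to\infty$ and $A\le\exp(\sqrt{\log B})$. Then the odd greedy algorithm terminates for a proportion $1-o(1)$ of the reduced fractions $a/b$ with $1\le a\le A$, $1\le b\le B$ and $b$ odd.
\end{corollary}

The proof uses the following result on finite fields. For $w=(w_1,\ldots,w_k)$, let $F_w$ be the composition of the polynomials $X+w_1X^2,\ldots,X+w_kX^2$, applied in this order. The \emph{atoms} of a measure on $\F_p$ are the masses of single points.

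\begin{theorem}\label{quad}
For every $A\ge1$ there is an integer $k_0=k_0(A)$ with the following property. For every $0<\alpha\le 1/2$ there is $k>k_0$ such that, if $p$ is a sufficiently large prime, $\mu$ is a probability measure on $\F_p$ with atoms at most $p^{-\alpha}$, and $S\subseteq\F_p$, then
$$\Big|\mu(F_w^{-1}S)-\frac{|F_{w''}^{-1}S|}{p}\Big|\le 2p^{-\alpha/4}$$
for all but at most $2p^{k-A}$ vectors $w\in\F_p^k$. Here $w''$ consists of the last $k_0$ coordinates of $w$.
\end{theorem}

It will be important that $k_0$ does not depend on $\alpha$.

The recursion \eqref{rec1}, \eqref{rec2} also makes sense for $b\in\widehat\Z=\prod_p\Z_p$ coprime to $\kappa a$. In that case $b_j,x_j\in\widehat\Z$, while $a_j,c_j,g_j$ are still integers. We shall deduce Theorem \ref{main} from the next statement.

\begin{theorem}\label{haar}
Let $\kappa\in\{1,2\}$ and $\varepsilon>0$. Let $b=(\beta_p)_p\in\widehat\Z$ be distributed according to Haar measure, conditioned on being coprime to $\kappa a$. Then the probability of \eqref{length} tends to $1$ as $a\to\infty$.
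\end{theorem}

Our method needs $a$ to be large and $b$ to range over a much longer interval. This leaves two questions on the way to Stein's.

\begin{problem*}
Does Theorem \ref{main} hold for $I=[2a,3a]$? For each fixed $a$, is $N_2(a,b)$ finite for all $b$ coprime to $2a$ outside a set of density zero?
\end{problem*}

\section{Proof of Theorem \ref{quad}}

We use two standard facts. The first is the theorem of Lang and Weil \cite{LW}: a geometrically irreducible quasi-affine variety of dimension $d$ over $\F_p$ has $p^d(1+O(p^{-1/2}))$ rational points. The constant depends only on the number of variables and on the number and degrees of the defining polynomials.

The second is that, for $K=\overline{\F}_p$, an extension of $K(y_1,\ldots,y_n)$ of degree $d$ with $1<d<p$ is ramified along some hypersurface of $\Aff^n$. Indeed, its Galois closure has degree prime to $p$, and one applies purity of the branch locus and the triviality of the prime-to-$p$ fundamental group of $\Aff^n$ \cite[Exp.~X, XIII]{SGA}.

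\begin{lemma}\label{mix}
For each $n\ge 1$ there is $k$ such that, for all distinct $z_1,\ldots,z_n\in\F_p^\times$ and uniformly random $w\in\F_p^k$, the law of $(F_w(z_1),\ldots,F_w(z_n))$ is within $O_n(p^{-1/4})$ of the uniform law on $\F_p^n$ in the $\ell^1$ norm.
\end{lemma}

\begin{proof}
We may assume $p>2^{n^2}$. Regard the $w_j$ as indeterminates over $K=\overline\F_p$, and let $z_i^{(j)}$ be the image of $z_i$ after $j$ maps. For each $j$ these polynomials are distinct and nonzero, as one sees at $w=0$.

We first show that the matrix $(\partial z_i^{(n)}/\partial w_j)_{i,j\le n}$ is nonsingular. Put $\Pi_{i,j}=\prod_{l\le j}(1+2w_lz_i^{(l-1)})$ and divide row $i$ by $\Pi_{i,n}$. The entries of column $j$ become
$$\frac{(z_i^{(j-1)})^2}{\Pi_{i,j-1}}\cdot\frac1{1+2w_jz_i^{(j-1)}}\qquad(1\le i\le n).$$
As functions of $w_j$ they have distinct poles, so they are linearly independent over $K(w_1,\ldots,w_{j-1})$. The earlier columns are defined over this field, and some nonzero linear form over it annihilates them. That form does not annihilate column $j$. Hence the columns are independent.

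For $k\ge n$ the map $\Phi_k=(z_i^{(k)})_i:\Aff^k\to\Aff^n$ therefore has a Jacobian of generic rank $n$. Let $E_k$ be the algebraic closure of $K(z_1^{(k)},\ldots,z_n^{(k)})$ in $K(w_1,\ldots,w_k)$, and let $d_k$ be its degree over that field. B\'ezout's theorem gives $d_n\le 2^{n^2}$. We claim that $d_{k+1}\le d_k$, with equality only if $d_k=1$.

Write $u_i=z_i^{(k)}$, $t=w_{k+1}$ and $y_i=u_i+tu_i^2$. Since $E_k(t)$ is algebraically closed in $K(w_1,\ldots,w_k,t)$, it contains $E_{k+1}$. The field $K(u,t)$ arises from $K(y,t)$ by adjoining the square roots of the $1+4ty_i$. These are linear in $t$ with distinct roots, so the extension keeps its degree $2^n$ over $\overline{K(y)}(t)$. Thus $K(u,t)$ and $E_{k+1}$ are linearly disjoint over $K(y)$, and
$$d_{k+1}=[E_{k+1}K(u,t):K(u,t)]\le[E_k(t):K(u,t)]=d_k.$$

Suppose $d_{k+1}=d_k>1$, so that $E_k(t)=E_{k+1}\otimes_{K(y)}K(u,t)$. As $d_{k+1}<p$, the field $E_{k+1}$ is ramified along an irreducible hypersurface $P(y)=0$. The map $(u,t)\mapsto y$ is smooth except where two of the $1+2tu_i$ vanish, hence outside a set of codimension at least two. Smooth base change preserves ramification, so $E_k(t)/K(u,t)$ is ramified along every component of
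$$P(u_1+tu_1^2,\ldots,u_n+tu_n^2)=0.$$
This polynomial has degree $\deg P$ in $t$, so one of its irreducible factors involves $t$. The corresponding valuation is trivial on $K(u)$, and is therefore unramified in the separable constant field extension $E_k(t)/K(u)(t)$. This contradiction proves the claim.

Take $k=n+2^{n^2}$. Then $d_k=1$, so the generic fibre of $\Phi_k$ is geometrically irreducible. Let $V\subseteq\Aff^k$ be the open set on which $\Phi_k$ is smooth. Every component of $V\times_{\Aff^n}V$ dominates $\Aff^n$. Hence this variety is geometrically irreducible, of dimension $2k-n$. If $r(y)$ counts the points of $V(\F_p)$ above $y\in\F_p^n$, then Lang--Weil gives
$$\sum_y r(y)=p^k(1+O_n(p^{-1/2})),\qquad \sum_y r(y)^2=p^{2k-n}(1+O_n(p^{-1/2})).$$
So $\sum_y(r(y)-p^{k-n})^2\ll_n p^{2k-n-1/2}$, and the lemma follows by Cauchy--Schwarz.
\end{proof}

Next we improve the fixed saving in Lemma \ref{mix} to an arbitrary power of $p$ in the size of the exceptional set.

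\begin{lemma}\label{forget}
For $0<\alpha\le1/2$ and $A\ge1$ there is $k=k(\alpha,A)$ such that the following holds for large $p$. If $\mu,\nu$ are probability measures on $\F_p$ with atoms at most $p^{-\alpha}$ and $S\subseteq\F_p$, then
$|\mu(F_w^{-1}S)-\nu(F_w^{-1}S)|\le p^{-\alpha/4}$
for all but at most $p^{k-A}$ vectors $w\in\F_p^k$.
\end{lemma}

\begin{proof}
Fix an even $h>4A/\alpha$. Implied constants may depend on $h$. A \emph{block} is a random composition of the length given by Lemma \ref{mix} for $2h$ points. That length also works for fewer points. Let $K(u,v)$ be the probability that a block, acting on each coordinate, sends $u\in\F_p^{2h}$ to $v$. Put
$$\Psi_0(u)=\prod_{i=1}^h\big(1_S(u_{2i-1})-1_S(u_{2i})\big),\qquad
\Psi_{m+1}(u)=\sum_vK(u,v)\Psi_m(v).$$
Then $|\Psi_m|\le1$, and $\Psi_m$ changes sign under the transposition $s_i$ of the coordinates $2i-1$ and $2i$.

Call $u$ \emph{separated} if, for some $i$, both $u_{2i-1}$ and $u_{2i}$ are nonzero and each occurs only once among the coordinates of $u$. For such $u$ and $i$, Lemma \ref{mix} applied to the distinct nonzero coordinates gives
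$$\frac12\sum_v|K(u,v)-K(u,s_iv)|\le\theta,\qquad \theta\ll p^{-1/4}.$$
Let $\pi_m(u)$ be the probability that the image of $u$ after $m$ independent blocks is not separated. It is invariant under each $s_i$. We claim that
\begin{equation}\label{psi}
|\Psi_m(u)|\le\theta^m+\pi_m(u).
\end{equation}
This is clear for $m=0$. It is also clear if $u$ is not separated, since zeros and coincidences persist and so $\pi_m(u)=1$. For separated $u$ we obtain inductively
\begin{align*}
|\Psi_{m+1}(u)|&=\frac12\Big|\sum_v\big(K(u,v)-K(u,s_iv)\big)\Psi_m(v)\Big|\\
&\le\theta^{m+1}+\frac12\sum_v\big(K(u,v)+K(u,s_iv)\big)\pi_m(v)
=\theta^{m+1}+\pi_{m+1}(u).
\end{align*}

Let $F_w$ consist of $2h$ blocks. Choose the coordinates of $u$ independently, those of odd index from $\mu$ and the others from $\nu$. For fixed $w$, their images are independent with atoms at most $2^kp^{-\alpha}$. If the image of $u$ is not separated, at least $h/2$ of its coordinates equal zero or an earlier coordinate. This has probability $O(p^{-\alpha h/2})$. Averaging \eqref{psi} gives
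$$\EE_w\big(\mu(F_w^{-1}S)-\nu(F_w^{-1}S)\big)^h=\EE_u\Psi_{2h}(u)\ll p^{-\alpha h/2}.$$
By Markov's inequality, the proportion of exceptional $w$ is $O(p^{-\alpha h/4})=o(p^{-A})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quad}]
Take $k_0=k(1/2,A)$ and $k=k(\alpha,A)+k_0$. Write $w=(w',w'')$, and let $\lambda$ be the uniform measure. For fixed $w''$, apply Lemma \ref{forget} to $\mu$, $\lambda$ and the set $F_{w''}^{-1}S$. This compares $\mu(F_w^{-1}S)$ with $\lambda(F_w^{-1}S)$. For fixed $w'$, the image of $\lambda$ under $F_{w'}$ has atoms at most $2^k/p\le p^{-1/2}$. Apply the lemma to this image, $\lambda$ and $S$. This compares $\lambda(F_w^{-1}S)$ with $\lambda(F_{w''}^{-1}S)$. Adding the two estimates proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{haar}: the descent}

Fix a large integer $U\ge10^6$, and then a power of two $R$ which is large in terms of $U$. Put
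$$\gamma=R^{-2},\qquad L=\log a,\qquad Z=L^{1000},$$
$$J=\Big\lfloor\frac{2L}{\log L}\Big\rfloor,\qquad
T=\Big\lceil\frac L{(\log L)^2}\Big\rceil,\qquad y=\frac L{(\log L)^4}.$$
We let $a\to\infty$ with $U$ and $R$ fixed. \emph{With high probability} means with probability $1-o(1)$. Implied constants are absolute unless subscripts are shown. We write $e(x)=e^{2\pi ix}$ and use Weil's bound \cite[Chapter 11]{IK}:
$$\Big|\sum_{u\in\F_p}e(H(u)/p)\Big|\le(\deg H-1)\sqrt p\qquad(1\le\deg H<p).$$

An integer is \emph{smooth} if it has no prime factor above $Z$. In this section $g_j$ is the smooth part of $(c_j,b_jx_j)$. Thus $a_j$ and $b_j$ have no common prime factor $p\le Z$. Write $\ell_j=\log a_j$. Since $a_{j+1}<2a_j$, we have $\ell_j\le2L$ for $j\le J$. Statements about $a_j,b_j$ are made only when these are defined. Almost surely, no component of any $b_j$ is zero.

We reveal the components of $b$ as they are needed. For $j\ge1$, let $\G_j$ be the $\sigma$-algebra obtained by revealing $\beta_p$ for $p\le Z$ and for $p\mid a_0\cdots a_{j-1}$. It determines $a_i$ for $i\le j$, and $c_i,g_i$ for $i<j$. Given $\G_j$, the other $\beta_p$ are independent and Haar distributed. We write $\PP_j$, $\EE_j$ for probability and expectation conditional on $\G_j$. Note that
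$$b_{j+1}=f_j(b_j),\qquad f_j(X)=\frac{X(X+c_j)}{a_jg_j}.$$
A prime $p>L$ is \emph{free} at time $j$ if $p\nmid a_ig_i$ for all $i<j$. For such $p$, let $\mu_{j,p}$ be the image of the uniform measure on $\F_p$ under $f_{j-1}\circ\cdots\circ f_0$, and put
$$Y_{j,p}=p\sum_u\mu_{j,p}(u)^2.$$
If also $p>Z$, then $\mu_{j,p}$ is the law of $b_j$ modulo $p$ given $\G_j$. Taking the image of a measure under a polynomial of degree $d\ge1$ multiplies its sum of squares by at most $d$.

Let $S_j$ be the sum of $\log p$ over all prime powers $p^i\mid c_j$ with $p\le Z$ and $p^i\le Z^2$. Step $j$ \emph{succeeds} if
\begin{enumerate}
\item[(S1)] $c_j\ge a_j/L^2$;
\item[(S2)] $c_j$ is divisible by no prime $p>Z$ which divides $a_0\cdots a_j$, and by no prime power $p^i>Z^2$ with $i\ge2$;
\item[(S3)] $S_j\le\ell_j/200$.
\end{enumerate}
Let $n_j$ be $a_j$ divided by its smooth part. Suppose that step $j$ succeeds and $a_j>L^U$. Then the smooth part of $c_j$ is $e^{S_j}\le a_j^{1/200}$. Hence $n_{j+1}$ is a product of distinct primes free at time $j+1$, and
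\begin{equation}\label{rough}
n_{j+1}\ge a_j^{0.99},\qquad n_{j+1}\ge a_{j+1}^{0.99}.
\end{equation}

A time $1\le j\le J$ is \emph{regular} if all steps $i<j$ succeed, $a_i>L^U$ for all $i<j$, and every prime $p\mid n_j$ satisfies
\begin{equation}\label{reg}
Y_{j,p}\le p^{1/50},\qquad
\Big|\sum_u\mu_{j,p}(u)e(hu/p)\Big|\le p^{-1/5}\quad(p\nmid h).
\end{equation}

\begin{lemma}\label{step}
Suppose that $j$ is regular, and put $\delta=a_j^{-1/6}\le Z^{-100}$. Then
\begin{enumerate}
\item[(a)] $|\PP_j(x_j\equiv u\bmod q)-1/q|\le\delta$ for smooth $q$ coprime to $\kappa$;
\item[(b)] $\PP_j(q\mid c_j)\le(q,\kappa)/q+\delta$ for smooth $q$;
\item[(c)] $\PP_j(c_j\equiv u\bmod q)\le1/q+\delta$ if $(q,\kappa a_j)=1$;
\item[(d)] $\PP_j(c_j\le\xi a_j)\le\xi+\delta$ for $\xi>0$;
\item[(e)] $\EE_jS_j^2\ll(\log L)^2$ and $\PP_j(\text{step $j$ fails})\ll(\log L/\ell_j)^2$.
\end{enumerate}
Moreover, with high probability step $0$ succeeds and $\ell_1=L+o(L)$.
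\end{lemma}

\begin{proof}
Write $a_j=rn$ with $n=n_j$, and $c_j=c^*+\kappa rm$ with $0\le c^*<\kappa r$ and $0\le m<n$. The number $c^*$ is $\G_j$-measurable and coprime to $r$, and $\kappa rm\equiv-b_j-c^*\pmod n$. By independence and \eqref{reg},
$$|\EE_je(hm/n)|\le((h,n)/n)^{1/5}.$$
If $\mathcal P\subseteq[0,n)$ is an arithmetic progression whose difference is coprime to $n$, Fourier expansion and \eqref{rough} give
\begin{equation}\label{complete}
\Big|\PP_j(m\in\mathcal P)-\frac{|\mathcal P|}n\Big|
\le\sum_{1\le h\le n/2}\frac1h\Big(\frac{(h,n)}n\Big)^{1/5}
\le n^{-1/5+o(1)}\le\frac\delta2 .
\end{equation}
This proves (c) and (d). It proves (a) because $nx_j=(b_j+c^*)/r+\kappa m$, and the first term is known modulo $q$. The event in (b) is impossible if $(q,r)>1$. Otherwise it confines $m$ to at most one class modulo $q/(q,\kappa)$.

Expanding the square and using (b) and Mertens' estimate, we get $\EE_jS_j^2\ll(\log Z)^2\ll(\log L)^2$. So (S3) fails with probability $O((\log L/\ell_j)^2)$. By (d), (S1) fails with probability $O(L^{-2})$.

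Consider (S2). At most $L^2$ primes $p>Z$ divide $a_0\cdots a_j$. If $p\nmid a_j$, then $\PP_j(p\mid c_j)\le2/Z$ by (c). If $p\mid a_j$, this probability is $\mu_{j,p}(0)\le Z^{-0.49}$. By (b), the forbidden powers of primes $p\le Z$ contribute $O(1/Z)$. By (c), the squares of primes $p\nmid a_j$ with $Z<p\le a_j^{1/10}$ contribute $O(1/Z+a_j^{-1/15})$. Finally, only $O(a_j^{0.9})$ integers in $[0,2a_j)$ are divisible by the square of a prime above $a_j^{1/10}$. Since
$$\sum_c\PP_j(c_j=c)^2=\prod_{p\mid n}\frac{Y_{j,p}}p\le a_j^{-0.97},$$
they contribute $O(a_j^{-0.035})$ by Cauchy--Schwarz. The total is $O(L^{-2})$, which proves (e).

At step $0$, each value of $c_0$ has probability at most $1/\varphi(\kappa a)\ll(\log L)/a$. So $c_0$ is a positive multiple of a given $q$ with probability $O((\log L)/q)$. It follows that (S1), (S2) and $S_0\le\sqrt L$ hold with high probability. This gives the last assertion.
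\end{proof}

To measure how well $b_j$ has absorbed the small primes, put
$$W_j=\sum_{p\le y,\ p\nmid\kappa}p^{-v_p(b_j)-1}.$$
Let $\tau$ be the first $j\ge1$ at which at least one of the following holds:
\begin{enumerate}
\item[(i)] $j$ is not regular;
\item[(ii)] $j\ge T$ and $W_j>(\log L)^{-1/4}$;
\item[(iii)] more than $L$ primes $p\le Z$ divide $b_j$;
\item[(iv)] $j=J$;
\item[(v)] $a_j\le L^U$.
\end{enumerate}
This is a stopping time for $(\G_j)$. We want to show that it is usually caused by (v) alone.

A prime $p>L$ is \emph{controlled} at time $j$ if $1\le j\le\tau$, $p$ is free at time $j$, and $a_i\ge p^7$ for $1\le i<j$. If $p$ is controlled at time $j+1\ge2$, then it is controlled at time $j$, and $j<\tau$, $p\nmid a_j$, $a_j\ge p^7$. These last conditions are $\G_j$-measurable, and under them Lemma \ref{step}(c) gives
\begin{equation}\label{ctrl}
\PP_j(c_j\equiv u\bmod p)\le2/p\qquad\text{for all }u.
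\end{equation}

\begin{lemma}\label{flat}
With high probability, $Y_{j,p}\le Lp^{\gamma/4}$ for all $j$ and all $p$ controlled at time $j$.
\end{lemma}

\begin{proof}
Let $Y_j=Y_{j,p}$ if $p$ is controlled at time $j$, and $Y_j=0$ otherwise. Then $Y_1\le2$. The map $f_j$ identifies $u\ne u'$ only if $u+u'=-c_j$. So if $p$ is controlled at time $j+1$, then
$$Y_{j+1}\le Y_j+\Delta,\qquad\Delta=p\sum_u\mu_{j,p}(u)\mu_{j,p}(-c_j-u).$$
We have $0\le\Delta\le Y_j$ by Cauchy--Schwarz, and $\EE_j\Delta\le2$ whenever \eqref{ctrl} applies. Thus $\EE Y_{j+1}^h\le\EE Y_j^h+2^{h+1}\EE Y_j^{h-1}$ for integers $h\ge1$. Induction on $h$ gives $\EE Y_j^h\ll_hj^h\le L^h$. Taking $h\ge12/\gamma$, we find $\PP(Y_j>Lp^{\gamma/4})\ll_\gamma p^{-3}$. Now sum over $j\le J$ and $p>L$.
\end{proof}

For $p>Z$ this bound implies $Y_{j,p}\le p^{1/100}$. For $p>L^{1+\gamma}$ it implies that the atoms of $\mu_{j,p}$ are at most $p^{-\gamma/4}$. The next lemma is our substitute for Weil's bound. It starts from a large values argument of Hal\'asz--Montgomery type.

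\begin{lemma}\label{weil}
With high probability, for all $j$, all $p>Z$ controlled at time $j$, and all $H\in\F_p[X]$ with $1\le\deg H\le p^{1/100}$,
\begin{equation}\label{weilj}
\Big|\sum_u\mu_{j,p}(u)e(H(u)/p)\Big|\le p^{-1/5}.
\end{equation}
\end{lemma}

\begin{proof}
For $j\le3$ this follows from Weil's bound. Let $j=i+3$ with $i\ge1$, and condition on $\G_i$. By Lemma \ref{flat} we may suppose that $p$ is controlled at time $i$ and $Y_{i,p}\le p^{1/100}$. Let $\mathcal B$ be the set of nonzero polynomials $G$ with $G(0)=0$, $\deg G\le8p^{1/100}$ and $|\sum_u\mu_{i,p}(u)e(G(u)/p)|>p^{-1/5}$. Multiply each of these sums by a number of modulus one to make it positive, and add. Cauchy--Schwarz in $u$, with Weil's bound for the differences $G-G'$, gives
$$|\mathcal B|^2p^{-2/5}\le\frac{Y_{i,p}}p\big(|\mathcal B|p+8|\mathcal B|^2p^{0.51}\big)
\le|\mathcal B|p^{0.01}+8|\mathcal B|^2p^{-0.48}.$$
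Hence $|\mathcal B|\le2p^{0.41}$.

If \eqref{weilj} fails for some $H$, we may take $H(0)=0$, and then
$$H\circ f_{i+2}\circ f_{i+1}\circ f_i\in\mathcal B.$$
Fix $G\in\mathcal B$. If $G=G_1\circ f_i$, then the second highest coefficient of $G$ divided by the highest is $c_i\deg G/2$. So $G$ determines $c_i$ modulo $p$. Given $\G_{i+1}$, the polynomials $f_i$ and $G_1$ are known, and $G_1$ determines $c_{i+1}$ modulo $p$ in the same way. Likewise $c_{i+2}$ is determined given $\G_{i+2}$. By \eqref{ctrl}, the probability that $p$ is controlled at time $j$ and \eqref{weilj} fails is at most $2p^{0.41}(2/p)^3$. The sum over $j\le J$ and $p>Z$ is $o(1)$.
\end{proof}

\begin{lemma}\label{small}
With high probability, neither \textup{(ii)} nor \textup{(iii)} holds at time $\tau$.
\end{lemma}

\begin{proof}
A prime dividing $b_\tau$ divides $b_0x_0\cdots x_{\tau-1}$. For $p\nmid\kappa a$ the component $\beta_p$ is independent of $c_0$, so $\PP(p\mid b_0x_0)\le2/p$. There are $o(L)$ primes dividing $\kappa a$. By Lemma \ref{step}(a), the expected number of primes $p\le Z$ dividing $x_1\cdots x_{\tau-1}$ is $O(J\log\log Z)=o(L)$. This deals with (iii).

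For (ii), fix $p\le y$ with $p\nmid\kappa$. Choose $d,m$ with $p^d\le y<p^{d+1}$ and $L^{10}<p^m\le L^{11}$. Note that $p^d>\sqrt y$. By Lemma \ref{step}(a), we can couple the process, one step at a time, with independent Haar distributed $\xi_1,\xi_2,\ldots\in\Z_p$, independent of $\G_1$, so that with probability $1-O(L^{-2})$
$$x_j\equiv\xi_j\pmod{p^{2m}},\qquad p^m\nmid\xi_j\qquad(1\le j<\tau).$$
On this event $1/x_j-1/\xi_j\in\Z_p$. Hence $v_p(b_j)=V_j$ for $1\le j\le\tau$, where
$$V_j=\max(0,-v_p(\rho_j)),\qquad\rho_j=\frac{a_1}{b_1}-\sum_{1\le i<j}\frac1{\xi_i}\in\mathbb Q_p.$$
Given $\G_1$, the sequence $V_j$ is a submartingale with respect to the $\xi_i$. Indeed, nothing needs checking if $V_j=0$. If $V_j\ge1$, then $1/\rho_j\in\Z_p$ and
$$V_{j+1}\ge-v_p(\rho_{j+1})=V_j+v_p(\xi_j)-v_p(\xi_j-1/\rho_j),$$
where the last two valuations have the same conditional mean.

If $p^d\mid\xi_j$, then $\max(V_j,V_{j+1})\ge d$. So the first time $s$ with $V_s\ge d$ satisfies $\PP(s>T)\le(1-1/y)^{T-1}\ll L^{-2}$. Suppose $s\le T$. Say that $p$ \emph{drops} if $V_j<d/2$ for some $s<j\le J$. Let $s'$ be the first such $j$, or $J$ if there is none. By the ultrametric inequality,
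$$V_{s'}-V_s\le\max\big(0,\max_{j\le J}v_p(\xi_j)-d\big),$$
and $V_{s'}-V_s\le-d/2$ if $p$ drops. Optional stopping gives
$$\frac d2\,\PP(s\le T,\ p\text{ drops})\le\sum_{i>d}\min(1,Jp^{-i})\le h_p+\frac{2J}L,$$
where $h_p$ is the number of powers of $p$ in $(y,L]$. If $p$ does not drop, then $p^{-V_j}\le y^{-1/4}$ for $T\le j\le J$. Since $1/d\ll\log p/\log L$, we obtain
$$\EE\big(W_\tau1_{\tau\ge T}\big)\ll\frac1{\log L}+\frac1{\log L}\sum_{p\le y}\frac{h_p\log p}p .$$
For $p\le\exp(\sqrt{\log L})$ we have $h_p\log p\le\log(pL/y)\ll\sqrt{\log L}$. For larger $p$ only exponents $i\le\sqrt{\log L}$ occur, and for each $i$ Mertens' estimate gives $\sum_{y<p^i\le L}(\log p)/p\ll\log\log L$. The expectation is therefore $O(\log\log L/\sqrt{\log L})$, and Markov's inequality deals with (ii).
\end{proof}

Let $\sigma$ be the first $j$ with $a_j\le L^{8U}$, and let $t$ be the first $j$ with $a_j\le L^U$.

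\begin{lemma}\label{descent}
With probability $1-O(1/U)$, none of \textup{(i)--(iv)} holds at time $\tau$, and
$$\tau=t=\big(1+O(1/U)\big)\frac L{\log L},\qquad t-\sigma\le U^2.$$
\end{lemma}

\begin{proof}
We begin with the mean decrease of $\ell_j$. If $1\le j<\tau$ and step $j$ succeeds, put
$$D_j=\ell_j-\ell_{j+1}=\log(a_j/c_j)+\log g_j.$$
Otherwise put $D_j=0$. Let $1\le j<\tau$. On success, the first summand lies in $[-\log2,2\log L]$, and it has bounded conditional second moment by Lemma \ref{step}(d). The second lies in $[0,S_j]$. Thus $\EE_jD_j^2\ll(\log L)^2$.

Every prime factor of $g_j$ divides $b_j$, because $c_j=a_jx_j-b_j$. Since (iii) fails, Lemma \ref{step}(b) gives
$$\EE_jD_j\le\sum_{p\le Z,\ p\mid b_j}\frac{\log p}{p-1}+O(1)\le(1+o(1))\log L.$$
Conversely, $g_j$ is divisible by each prime $p\le y$ dividing both $b_j$ and $x_j$. The sum of $\log p$ over these primes is at most $S_j$, and by Lemma \ref{step}(a) its conditional mean is at least $(1-W_j)\log y-O(1)$. By Cauchy--Schwarz and Lemma \ref{step}(e), failure of step $j$ accounts for $O((\log L)/U)$ of this mean. Hence
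\begin{equation}\label{drift}
\EE_jD_j=\big(1+O(1/U)\big)\log L\ge\tfrac12\log L\qquad(T\le j<\tau).
\end{equation}

Call $j$ \emph{reached} if $1\le j\le\tau$ and step $j-1$ succeeds. Every $1\le j<\tau$ is reached. By the $L^2$ maximal inequality, with high probability all partial sums of $D_j-\EE_jD_j$ are $O(L^{2/3})$. As $T\log L=o(L)$, with high probability
\begin{equation}\label{line}
\ell_j=L-\big(1+O(1/U)\big)j\log L+o(L)\qquad\text{for all reached }j.
\end{equation}
This excludes $\tau=J$, and it gives $\ell_j\ge L/2$ for reached $j\le T$.

Next we show that $\tau$ is usually reached. The probability of a failure at a step $1\le j<\min(T,\tau)$ with $\ell_j\ge L/2$ is $o(1)$. By Lemma \ref{step}(e) and \eqref{drift}, the probability of a failure at a step $T\le j<\tau$ is
$$\ll\EE\sum_{T\le j<\tau}\frac{(\log L)^2}{\ell_j^2}
\le2\log L\cdot\EE\sum_{j\ge T}\frac{D_j}{\ell_j^2}\ll\frac1U .$$
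For the last estimate, note that $D_j/\ell_j^2\le1/\ell_{j+1}-1/\ell_j$ at each successful step. The sum telescopes, and $\ell_j\ge0.99U\log L$ at reached times by \eqref{rough}.

We also need a uniform bound for the speed of descent. If $T\le j<\tau$, every odd prime $p<(\log L)^{1/4}$ divides $b_j$, since (ii) fails. By Lemma \ref{step}(a),
$$\EE_j\Big(\frac{a_{j+1}}{a_j}1_{\text{step $j$ succeeds}}\Big)
\le2\prod_{2<p<(\log L)^{1/4}}\Big(1-\frac1p+\frac1{p^2}\Big)+o(1)\le2^{-1000}.$$
Iterate this, apply Markov's inequality, and sum over the at most $L^2$ pairs $i,j$. With high probability,
\begin{equation}\label{speed}
a_j\le L^3\,2^{-1000(j-i)}a_i\qquad(T\le i\le j,\ j\text{ reached}).
\end{equation}

Now assume that $\tau$ is reached, and that \eqref{line}, \eqref{speed} and the conclusions of Lemmas \ref{flat}--\ref{small} hold. We verify \eqref{reg} at time $\tau$. Let $p\mid n_\tau$. If $p\ge e^{L/14}$, then $2^\tau\le p^{1/100}$, and \eqref{reg} follows from the degree bound for $Y_{\tau,p}$ and from Weil's bound. Otherwise let $i$ be the least index in $[1,\tau]$ with $a_i<p^7$, or $i=\tau$ if there is none. Then $p$ is controlled at time $i$. If $i<\tau$, we have $\ell_i<L/2$, so $i>T$, and \eqref{speed} gives
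$$p\le a_\tau\le L^3\,2^{-1000(\tau-i)}p^7.$$
In either case $\mu_{\tau,p}$ is the image of $\mu_{i,p}$ under a polynomial of degree $2^{\tau-i}\le p^{1/100}$. So \eqref{reg} follows from Lemmas \ref{flat} and \ref{weil}.

Thus only (v) holds at time $\tau$. Hence $\tau=t$, and \eqref{line} gives its size. It also gives $\sigma>T$. By \eqref{drift},
$$\EE\big((\tau-\sigma)1_{T\le\sigma\le\tau}\big)
\le\frac2{\log L}\,\EE\Big(1_{T\le\sigma\le\tau}\sum_{j\ge\sigma}D_j\Big)\le16U,$$
since the inner sum is at most $\ell_\sigma$. So $\tau-\sigma\le U^2$ outside a further event of probability $O(1/U)$.
\end{proof}

\section{Proof of Theorem \ref{haar}: the last steps}

The numerator is now at most $L^U$. The prime factors of later numerators may be only slightly larger than $L$, which is outside the range of Lemma \ref{weil}. We shall use Theorem \ref{quad} for them.

For $j\ge1$, let $Q_j$ be the set containing the following power of each prime $p\nmid\kappa$:
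$$\begin{cases}
p^{v_p(b_j)+1}&\text{if }p\le y,\\
p&\text{if }y<p\le L^{1+\gamma},\text{ or if }p>L^{1+\gamma}\text{ and }p\mid ac_0\cdots c_{j-1},\\
p^2&\text{otherwise.}
\end{cases}$$
An integer is \emph{clean} if it is divisible neither by $R$ nor by an element of $Q_t$. A prime is \emph{new} if $L^{1+\gamma}<p\le L^{U+1}$ and $p\nmid ac_0\cdots c_{t-1}$.

A \emph{$j$-test} is one of the following sets of integers: the set of all multiples of elements of $Q_j$; the set of multiples of a single integer $1\le q\le L^{U+1}$; or the set of integers divisible by a prime in $(L^{1/10},L^{1/5}]$.

Put $D=4^{U^2}$. For $p>L$ we define a family $\mathcal S_{j,p}$ of subsets of $\F_p$. Choose a $j$-test $\mathcal E$, an integer $a'\le L^{U+1}$ divisible by $p$ exactly once, a residue $b''$ modulo $\kappa a'/p$, and $H\in\F_p[X]$ of degree at most $D$. For $u\in\F_p$, let $b'$ satisfy
$$b'\equiv H(u)\pmod p,\qquad b'\equiv b''\pmod{\kappa a'/p}.$$
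The corresponding member of $\mathcal S_{j,p}$ consists of those $u$ for which the least nonnegative residue of $a'-b'$ modulo $\kappa a'$ lies in $\mathcal E$. This family is $\G_j$-measurable, is closed under dilations, and has at most $p^{4U+D+1}$ members.

Let $k_0$ and $k$ be given by Theorem \ref{quad} with $A=4U+D+4$ and $\alpha=\gamma/4$. Thus $k_0$ depends only on $U$.

\begin{lemma}\label{ready}
With probability $1-O(1/U)$ the following hold.
\begin{enumerate}
\item[(A)] We have $t=(1+O(1/U))L/\log L$, $t-\sigma\le U^2$ and $W_t\le(\log L)^{-1/4}$. The product $c_{\sigma-k}\cdots c_{t-1}$ has at most $(\log L)^2$ prime factors.
\item[(B)] $\sum_{q\in Q_j}1/q\le2\gamma$ for $j=\sigma-k$ and for $j=t$.
\item[(C)] $c_t$ is clean.
\item[(D)] For each new prime $p$ there is a measure $\nu_p$, the image of the uniform measure on $\F_p$ under a polynomial of degree $2^{k_0}$, such that
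$$|\mu_{\sigma,p}(S)-\nu_p(S)|\le2L^{-\gamma/16}\qquad(S\in\mathcal S_{\sigma-k,p}).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The first three assertions of (A) are in Lemma \ref{descent}. On that event $\ell_{j+1}\ge0.99\ell_j$ for $j<t$, by \eqref{rough}. So $\log(c_{\sigma-k}\cdots c_{t-1})\ll_{U,k}\log L$, which gives the fourth. Note also that $\sigma-k\ge T$.

For (B), the primes in $(y,L^{1+\gamma}]$ contribute $\log(1+\gamma)+o(1)$. The primes up to $y$ contribute $W_j=o(1)$, and the squares contribute $o(1)$. It remains to sum $1/p$ over the primes $p>L^{1+\gamma}$ dividing $ac_0\cdots c_{\tau-1}$. Those dividing $ac_0$ contribute $O(L^{-\gamma})$, and those above $Z$ contribute $O(L^2/Z)$. By Lemma \ref{step}(b), the others have expected contribution $O(J\sum_{p>L^{1+\gamma}}p^{-2})=o(1)$.

For (C), apply Lemma \ref{step} at time $\tau$, when $\tau=t$ is regular and (B) holds. By part (b), the probability that $c_\tau$ is divisible by $R$ or by a smooth element of $Q_\tau$ is at most $2/R+2\gamma+o(1)$. Divisibility by any other element of $Q_\tau$ violates (S2), and so has probability $O(U^{-2})$ by part (e).

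For (D), fix $1\le j\le J$ and $p>L^{1+\gamma}$, and condition on $\G_j$. By Lemma \ref{flat} we may suppose that $p$ is controlled at time $j$ and that $\mu_{j,p}$ has atoms at most $p^{-\gamma/4}$. Let $\mu$ be its image under $u\mapsto u/a_j$. By Theorem \ref{quad}, at most $2p^{k-3}$ vectors $w$ are exceptional for $\mu$ and some $S\in\mathcal S_{j,p}$.

Suppose that $p$ is controlled at time $j+k$ and $p\nmid c_{j+k-1}$. We have the identity
$$\frac{f_i(a_iX)}{a_{i+1}}=X+\frac{a_i}{c_i}X^2 .$$
So $\mu_{j+k,p}$ is the image of $\mu$ under $a_{j+k}F_w$, where $w=(a_i/c_i)_{j\le i<j+k}$. By \eqref{ctrl}, this situation arises with a given $w$ with probability at most $(2/p)^k$. It therefore arises with an exceptional $w$ with probability at most $2^{k+1}p^{-3}$, and the sum over $j$ and $p$ is $o(1)$.

When $t=\tau$, a new prime is controlled at time $\sigma$, because $p^7\le L^{8U}$. Take $j=\sigma-k$, and let $\nu_p$ be the image of the uniform measure under $a_\sigma F_{w''}$. Since $\mathcal S_{j,p}$ is closed under dilations, (D) follows.
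\end{proof}

\begin{proof}[Proof of Theorem \ref{haar}]
We now condition on less information than before. Let $\mathcal H$ be the $\sigma$-algebra obtained by revealing $\beta_p$ only for $p\le y$ and, successively, for $p\mid ac_0\cdots c_{t-1}$. These components determine $t$, the numbers $a_i,c_i$ for $i\le t$, and $g_i$ for $i<t$. Hence (A)--(D) are $\mathcal H$-measurable. Given $\mathcal H$, the $\beta_p$ for new $p$ are independent and Haar distributed. We condition on $\mathcal H$ and assume (A)--(D).

Put
$$M=\prod_{p\le y,\ p\nmid\kappa}p^{v_p(b_t)}.$$
We follow the algorithm for $t\le j\le t+U^2$, with a new choice of $g_j$. In this range $c_j<2^{U^2+1}L^U<L^{U+1}$. Call $c_j$ \emph{acceptable} if it is clean and shares no prime factor above $y$ with $c_t\cdots c_{j-1}$. By (C), $c_t$ is acceptable. We stop following the algorithm at the first unacceptable $c_j$. An acceptable $c_j$ can be written as
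$$c_j=g_jrn,$$
where $g_j\mid M$, $r<R$ is a power of $\kappa$, and $n$ is a product of distinct new primes. We use this $g_j$ in \eqref{rec2}, so that $a_{j+1}=rn$.

Throughout, $M\mid b_j$ and $(a_j,M)=1$. This is true for $j=t$. If it is true for $j$, then $g_j$ divides $b_j+c_j=a_jx_j$, and hence $x_j$. So $b_j\mid b_{j+1}$, and it is true for $j+1$.

If $n=1$, the algorithm stops after at most two more terms. This is clear if $r=1$. If $r>1$, then $\kappa=2$ and $c_{j+1}$ is odd and less than $2R$. Since $W_t<1/(2R)$, every such number divides $M$. Hence the next remainder has numerator $1$ after cancellation.

Now let $t<j\le t+U^2$. Suppose that $c_t,\ldots,c_{j-1}$ are acceptable and $a_j=rn$ with $n>1$. Reveal also the $\beta_p$ with $p\mid a_{t+1}\cdots a_{j-1}$. Then $b_j$ is known modulo $\kappa r$. Its residues modulo the primes $p\mid n$ are independent, and the law of each is the image of $\mu_{\sigma,p}$ under a known polynomial of degree $2^{j-\sigma}\le D$.

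There are at most $U$ such primes. Replace $\mu_{\sigma,p}$ by $\nu_p$ for one prime at a time, and call the resulting law $\PP^*$. When the residues at the other primes are fixed, the condition that $c_j$ lies in a $(\sigma-k)$-test defines a member of $\mathcal S_{\sigma-k,p}$. So by (D) the probability of each test changes by at most $2UL^{-\gamma/16}$ in total.

Under $\PP^*$, each residue of $b_j$ is the image of a uniform variable under a nonconstant polynomial of degree at most $2^{k_0}D$. This bound depends only on $U$. It has two consequences.

First, each value of $c_j$ has $\PP^*$-probability $O_U(1/n)$, and $n>L$. Therefore
$$\PP^*(c_j=0)\ll_U1/L,\qquad\PP^*(c_j>0,\ q\mid c_j)\ll_Ur/q .$$
Let $Q'$ consist of the elements of $Q_t$ whose prime divides $c_{\sigma-k}\cdots c_{t-1}$. Every other element of $Q_t$ is a multiple of an element of $Q_{\sigma-k}$, since $v_p(b_i)$ can decrease at step $i$ only if $p\mid c_i$. So an unacceptable $c_j$ is divisible by an element of $Q_{\sigma-k}$, by an element of $Q'$, by one of $O_U(1)$ given primes above $L$, or by $R$. The last case is impossible if $r>1$, as $c_j$ is then odd. By (A), these cases are covered by $O((\log L)^2)$ tests, so the total cost of passing to $\PP^*$ is $o(1)$. By (B), the true conditional probability that $c_j$ is unacceptable is
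\begin{equation}\label{unacc}
\ll_UR\gamma+1/R+o(1)\ll_U1/R.
\end{equation}

Secondly, Weil's bound and the argument for \eqref{complete} give
$$\PP^*(q\mid c_j)=1/q+O_U(n^{-1/2}\log n)\qquad\text{if }(q,\kappa a_j)=1.$$
Apply this to the primes in $(L^{1/10},L^{1/5}]$ and to products of two of them. There are at most $L^{2/5}$ such $q$, so the errors add up to $o(1)$. By Bonferroni's inequality, one of these primes divides $c_j$ with $\PP^*$-probability at least
$$\log2-\tfrac12(\log2)^2-o(1)>2/5.$$
The true conditional probability is thus at least $1/3$. If this happens and $c_j$ is acceptable, then $g_j>L^{1/10}$, so $a_{j+1}\le2L^{-1/10}a_j$.

Since $a_t\le L^U$ and $a_{j+1}<2a_j$ always, such a decrease can occur at most $10U$ times in our $U^2$ steps. A binomial variable with parameters $U^2$ and $1/3$ is at most $10U$ with probability $O(U^{-2})$. Hence the probability that all these $c_j$ are acceptable and $n=1$ never occurs is $O(U^{-2})$. By \eqref{unacc}, the probability of meeting an unacceptable $c_j$ before $n=1$ occurs is $O_U(1/R)$. We choose $R$ so that this is at most $1/U$.

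Together with Lemma \ref{ready}, this shows that with probability $1-O(1/U)$
$$t\le N_\kappa(a,b)\le t+U^2+3,\qquad t=\big(1+O(1/U)\big)\frac L{\log L}.$$
Since $U$ can be arbitrarily large, Theorem \ref{haar} follows.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\varepsilon<1/2$. Take $g_j=(c_j,b_jx_j)$, so that every remainder is reduced. If $N=N_\kappa(a,b)\le J$, call $(a_j,c_j)_{j<N}$ the \emph{itinerary} of $b\in\widehat\Z$. It determines the $g_j$, where we put $g_{N-1}=1$. Let
$$q_j=\kappa\prod_{j\le i<N}a_ig_i.$$
If $b'_j\equiv b_j\pmod{q_j}$, then $b'_j$ gives the same $c_j$. For $j<N-1$ we may cancel the same $g_j$, and then $b'_{j+1}\equiv b_{j+1}\pmod{q_{j+1}}$. In particular $b'_{j+1}$ is coprime to $a_{j+1}$. So the set of $b$ with a given itinerary is a union of residue classes modulo $q_0$.

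All entries of an itinerary are at most $e^{2L}$. Hence both $q_0$ and the number of itineraries are at most $\exp(O(LJ))=\exp(o(L^2))$. Different itineraries give disjoint sets. If $P$ is the probability of \eqref{length} in Theorem \ref{haar}, then the number of $b\in I$ coprime to $\kappa a$ which satisfy \eqref{length} is
$$P\,\frac{\varphi(\kappa a)}{\kappa a}\,|I|+O\big(\exp(o(L^2))\big).$$
The number of all $b\in I$ coprime to $\kappa a$ is $|I|\varphi(\kappa a)/(\kappa a)+O(a)$. As $|I|\ge\exp(L^2)$, the ratio of the two is $P+o(1)$, uniformly in $I$. By Theorem \ref{haar} it tends to $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The number of fractions under consideration is $\gg AB$. Given $\varepsilon>0$, Theorem \ref{main} with $\kappa=2$ and $I=[1,B]$ applies to all but $O_\varepsilon(1)$ of the numerators $a\le A$. The remaining numerators account for $O_\varepsilon(B)$ fractions. So the proportion for which the algorithm does not terminate is at most $\varepsilon+o(1)$.
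\end{proof}

\end{document}
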